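\documentclass[10pt,reqno,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\mD}{\mathcal D}
\newcommand{\mH}{\mathcal H}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\triangle}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

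\title{Ground states and nonlinear stability of rotating traveling waves on a capillary liquid drop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We study the stability of the rotating traveling waves of an ideal irrotational drop with surface tension in $\R^3$. We prove that the slowest wave with small angular momentum $a$ is, up to rotations, the only minimizer of the energy among all drops with the same volume, barycenter and angular momentum that lie in the ball of radius $\kappa a^{-1/4}$. Competitors may have any shape and any topology. The statement holds, with a quadratic coercivity estimate, for $\kappa$ below an explicit constant, and it fails above that constant.

We also prove that, at any amplitude, positivity of the second variation implies nonlinear orbital stability in the energy space, with no assumption on the slope, the curvature or any higher Sobolev norm of the solution. A perturbation of size $\delta$ remains of size $O(\delta)$ as long as the solution exists, unless the drop stretches to a length of order $\delta^{-1/2}$. With no condition at all, it remains small for times of order $|\log\delta|^2$.

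The proofs rest on a second order expansion of the energy that is valid for arbitrary domains and uses no regularity theory.

\tableofcontents

\section{Introduction and main results}

A drop of ideal liquid with unit density and surface tension $\s>0$ occupies a bounded region $\Om_t\subset\R^3$ and moves according to
\begin{equation}\label{euler}
\pa_tu+u\cdot\nabla u+\nabla p=0,\quad \dv u=0\quad\text{in }\Om_t,
\qquad
p=\s H,\quad V=u\cdot\nu\quad\text{on }\pa\Om_t .
\end{equation}
Here $\nu$ is the outer normal, $H$ is the sum of the principal curvatures and $V$ is the normal velocity of the boundary. Throughout the paper the flow has a single-valued potential, $u=\nabla\ph$. A solution is \emph{classical} if $\pa\Om_t$ is of class $C^2$ in $(t,x)$ and $u,p$ are of class $C^1$ up to the boundary.

A \emph{state} is a pair $s=(\Om,u)$, where $\Om$ is a bounded open set of class $C^1$, not necessarily connected, and $u=\nabla\ph$ with $\ph\in H^1(\Om)$. Put $\mJ x=e_3\times x$ and $R_\theta=e^{\theta\mJ}$. The energy, the angular momentum and the first moment of $s$ are
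\[
E(s)=\frac12\int_\Om|u|^2+\s P(\Om),\qquad
L(s)=\int_\Om \mJ x\cdot u,\qquad
b(s)=\int_\Om x,
\]
where $P(\Om)=\mH^2(\pa\Om)$. Classical solutions conserve $E$, $L$, the volume $|\Om_t|$ and the momentum $\int_{\Om_t}u=\frac{d}{dt}b$.

A \emph{rotating drop} $W$ consists of a bounded connected domain $\Om_*$ of class $C^6$ with barycenter at the origin, a function $\ph_*\in C^6(\overline{\Om}_*)$ and constants $\om,\lambda$ such that
\begin{equation}\label{steady}
\Delta\ph_*=0\ \text{ in }\Om_*,\qquad v\cdot n=0,\quad \s H+\Pi=\lambda\ \text{ on }\Sigma:=\pa\Om_*,
\end{equation}
where $n$ is the outer normal of $\Sigma$ and
\begin{equation}\label{vPi}
v:=\nabla\ph_*-\om\mJ x,\qquad \Pi:=\tfrac12|\nabla\ph_*|^2-\om\mJ x\cdot\nabla\ph_* .
\end{equation}
Then $\Om_t=R_{\om t}\Om_*$ and $\ph=\ph_*\circ R_{-\om t}$ solve \eqref{euler} for all times. We also write $W$ for the state $(\Om_*,\nabla\ph_*)$.

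Non-spherical rotating drops were constructed by Baldi, Julin and La Manna \cite{BJL} and by Baldi, La Manna and La Scala \cite{BLL}. By \cite{BLL}, for all integers $\ell_0\ge2$ and $1\le m_0\le\ell_0$, such drops bifurcate from the unit ball at the angular velocity
\begin{equation}\label{om0}
\om_0=\frac{\sqrt{\s\ell_0(\ell_0-1)(\ell_0+2)}}{m_0}.
\end{equation}
We normalize their volume to $4\pi/3$ and call them \emph{small waves of type $(\ell_0,m_0)$}; see Section \ref{sec:small}. The smallest value in \eqref{om0} is
\[
\om_*:=\sqrt{2\s},
\]
and it is attained only at $(\ell_0,m_0)=(2,2)$. We denote by $W_a$ the small wave of type $(2,2)$ with angular momentum $a>0$. To first order it is a triaxial ellipsoid.

The purpose of this paper is to decide whether a drop that starts near one of these waves stays near it. The usual energy--momentum method gives stability only as long as the solution is a graph that is bounded in a norm stronger than the energy. No such bound is known for \eqref{euler} over long times. We shall not assume one, so we need a distance that makes sense for every state.

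Let $d$ be the signed distance from $\Sigma$, negative in $\Om_*$. Fix $\rho\in(0,\frac14)$ such that $\{|d|<4\rho\}$ is a tubular neighborhood of $\Sigma$. Fix a smooth even function $\zeta:\R\to[0,1]$, equal to $1$ on $[-\rho,\rho]$ and supported in $(-2\rho,2\rho)$, and a compactly supported $C^6$ extension $\bar\ph$ of $\ph_*$. Put $\xi=\zeta(d)\nabla d$ and $U=\nabla\bar\ph$, and define
\begin{equation}\label{defD}
\mD(s|W)^2:=\int_{\pa\Om}(1-\xi\cdot\nu)\,d\mH^2+\int_{\Om\sd\Om_*}\min\{|d|,1\}+\int_\Om|u-U|^2,
\end{equation}
\[
\dist(s,W):=\min_\theta\mD(R_\theta s|W).
\]
If $\pa\Om$ is the normal graph of a small function $h$ with bounded slope, then $\mD$ is comparable with the energy norm $\|h\|_{H^1(\Sigma)}+\|u-U\|_{L^2(\Om)}$. In general a small value of $\mD$ allows overhangs, cavities, filaments and detached droplets, provided their total area is small. We write $B_r$ for the ball of radius $r$ centered at the origin, and we fix any $r_0$ such that $B_{r_0-1}$ contains $\{d\le2\rho\}$ and the support of $\bar\ph$.

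The first result identifies the ground state of a spinning drop. Define $\kappa_*>0$ by
\begin{equation}\label{kappa}
\kappa_*^2=\frac{15}{2}\Big(\frac53\Big)^{3/2}2^{-5/4}\sqrt\pi\;\s^{1/4},
\qquad\text{so that }\kappa_*\approx3.47\,\s^{1/8}.
\end{equation}

\begin{theorem}\label{thm:ground}
For $\kappa,a>0$, let $\mathcal A(\kappa,a)$ be the set of all states such that
\[
|\Om|=\frac{4\pi}3,\qquad b(s)=0,\qquad L(s)=a,\qquad \Om\subset B_{\kappa a^{-1/4}} .
\]
$(i)$ If $\kappa<\kappa_*$, there exist $a_0,c>0$ such that, for all $a\in(0,a_0)$ and all $s\in\mathcal A(\kappa,a)$,
\begin{equation}\label{mainineq}
E(s)-E(W_a)\ \ge\ c\,\min\{\dist(s,W_a)^2,\ a\}.
\end{equation}
In particular, the rotations of $W_a$ are the only minimizers of $E$ in $\mathcal A(\kappa,a)$.

\smallskip\noindent
$(ii)$ If $\kappa>\kappa_*$ and $a$ is small, then $\mathcal A(\kappa,a)$ contains a state with $E(s)<E(W_a)$ whose domain is diffeomorphic to a ball.
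\end{theorem}

Inequality \eqref{mainineq} gives stability directly. Consider a solution with volume $4\pi/3$, barycenter at rest at the origin, angular momentum $a<a_0$ and energy at most $E(W_a)+\e$, where $\e<ca$. Then $\dist(s_t,W_a)^2\le\e/c$ at \emph{every} time at which the drop lies in $B_{\kappa a^{-1/4}}$, whatever has happened before. Only the conservation laws enter here. The conclusion therefore also holds for any continuation past a breakup that keeps the flow potential, preserves the volume, the barycenter and $L$, and does not increase $E$. The flow must be potential, because a ball in rigid rotation carries the angular momentum $a$ at a cost $O(a^2)$, whereas $E(W_a)=4\pi\s+\om_*a+o(a)$.

The next result is not perturbative. For $h\in H^1(\Sigma)$ and $\psi\in H^1(\Om_*)/\R$ put
\begin{align}
Q(h,\psi)&:=\frac12\int_{\Om_*}|\nabla\psi|^2-\int_\Sigma\psi\,\dv_\Sigma(hv)
+\frac12\int_\Sigma\Big(\s|\nabla_\Sigma h|^2+(\pa_n\Pi-\s|\mathsf S|^2)h^2\Big),\label{defQ}\\
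\mL(h,\psi)&:=\int_\Sigma\big(h\,\mJ y\cdot\nabla\ph_*+\psi\,\mJ y\cdot n\big),\notag
\end{align}
where $\mathsf S=\nabla_\Sigma n$ is the shape operator. The form $Q$ is the quadratic part of $E-\om L-\lambda|\Om|$ at $W$, and $\mL$ is the linear part of $L$. Let $\mZ$ be the space of the pairs $(h,\psi)$ such that
\begin{equation}\label{defZ}
\int_\Sigma h=0,\qquad\int_\Sigma h\,y=0,\qquad\int_\Sigma h\,\mJ y\cdot n=0,\qquad\mL(h,\psi)=0 .
\end{equation}
We say that $W$ is \emph{strictly stable} if $\mJ y\cdot n\not\equiv0$ on $\Sigma$ and $Q>0$ on $\mZ\setminus\{0\}$.

\begin{theorem}\label{thm:stab}
Let $W$ be a strictly stable rotating drop, of any amplitude. There exist $\delta_0,c,C>0$ with the following property. Let $s_t=(\Om_t,u(t))$, $0\le t<T\le\infty$, be a classical solution with barycenter at rest at the origin, such that
\[
|\Om_0|=|\Om_*|,\qquad\Om_0\subset B_{r_0},\qquad\dist(s_0,W)\le\delta,\qquad 0<\delta\le\delta_0 .
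\]
$(i)$ If $t<T$ and $\Om_\tau\subset B_{c\delta^{-1/2}}$ for all $\tau\in[0,t]$, then $\dist(s_t,W)\le C\delta$.

\smallskip\noindent
$(ii)$ Without any further assumption,
\[
\dist(s_t,W)\le C\delta\exp\Big(\frac{Ct}{|\log\delta|}\Big)\le\delta^{1/2}
\qquad\text{for all }t<T\text{ with }t\le c|\log\delta|^2 .
\]
\end{theorem}

The last theorem determines which of the waves of \cite{BLL} are strictly stable. A state is \emph{$N$-fold} if it is invariant under $R_{2\pi/N}$.

\begin{theorem}\label{thm:class}
Fix $(\ell_0,m_0)$. The following statements hold for small waves of that type with sufficiently small angular momentum.

\smallskip\noindent
$(i)$ If $(\ell_0,m_0)=(2,2)$, the wave is strictly stable, and so Theorem \ref{thm:stab} applies to it.

\smallskip\noindent
$(ii)$ If $(\ell_0,m_0)\ne(2,2)$, the form $Q$ takes negative values on $\mZ$.

\smallskip\noindent
$(iii)$ If $\ell_0=m_0=N$ and the wave is $N$-fold, then $Q$ is positive on the nonzero $N$-fold elements of $\mZ$, and the conclusions of Theorem \ref{thm:stab} hold for $N$-fold solutions.
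\end{theorem}

Theorem \ref{thm:ground} also contains a sharp isoperimetric inequality. The \emph{irrotational moment of inertia} of $\Om$ is $I(\Om):=\int_\Om|\nabla\ph_1|^2$, where $\Delta\ph_1=0$ in $\Om$ and $\pa_\nu\ph_1=\mJ x\cdot\nu$ on $\pa\Om$.

\begin{corollary}\label{cor:iso}
Fix $R>1$. Uniformly among $C^1$ open sets $\Om\subset B_R$ with volume $4\pi/3$ and barycenter at the origin,
\[
P(\Om)-4\pi\ \ge\ (1-o(1))\,I(\Om)\qquad\text{as }I(\Om)\to0 .
\]
The constant $1$ cannot be improved.
\end{corollary}

To our knowledge, these are the first nonlinear stability results for non-spherical irrotational capillary drops in three dimensions. They have three limitations. We do not prove that the perturbed solutions exist globally. We do not know whether the condition on the size of $\Om_\tau$ in Theorem \ref{thm:stab}$(i)$ can be removed; Theorem \ref{thm:ground}$(ii)$ only shows that some such condition is needed for minimality. Finally, Theorem \ref{thm:class}$(ii)$ does not assert dynamical instability.

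\bigskip

\emph{Sketch of the proof.}
Let $D=\mD(s|W)$ be small. In Section \ref{sec:graph} we show that $\pa\Om$ coincides with a Lipschitz graph over $\Sigma$, except for an area $O(D^2)$ and an enclosed volume $O(D^3)$. Seen from the domain bounded by this graph, the potential has jumps on a set of area $O(D^2)$. In Section \ref{sec:extension} we remove these jumps by changing the potential on a volume $O(D^3)$.

In Section \ref{sec:expansion} we divide by $D$ and pass to the limit. The functional $E-\om L-\lambda|\Om|$, with $L$ restricted to $B_{r_0}$, converges to $Q$ plus two nonnegative defects. The defects control all the area and all the kinetic energy that lie far from the drop. Section \ref{sec:small} studies $Q$ near the ball and proves Theorem \ref{thm:class}.

Theorem \ref{thm:ground} is proved in Section \ref{sec:ground}, by comparing the defects with the angular momentum that distant fluid can carry. Section \ref{sec:coercivity} proves a local coercivity estimate at arbitrary amplitude. Section \ref{sec:dynamics} combines it with a bound on the flux of angular momentum to prove Theorem \ref{thm:stab}.

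\medskip

\emph{Difficulties in the proof.}
The first difficulty is that $L$ is not continuous with respect to $\mD$. A droplet with energy $e$ at distance $R$ can carry an angular momentum of order $Re^{5/4}$, while the wave $W_a$ needs the energy $\om_*a$ to carry $a$. The balance between the two is the origin of the radius $\kappa_*a^{-1/4}$.

The second difficulty is that the kinetic term is not a lower order perturbation of the perimeter in the usual sense. At fixed $\om$ and $\Om$, its minimum is $-\frac12\om^2I(\Om)$, and a crack with zero volume changes $I(\Om)$. Hence the regularity theory for almost minimal surfaces does not reduce the problem to smooth competitors. We use instead the fact that the irregular part of $\Om$ costs an area of order $D^2$, while it changes the indefinite part of the functional only by $O(D^{5/2})$.

The third difficulty is that the second variation degenerates as $a\to0$, whereas \eqref{mainineq} is global and uniform in $a$. For this reason we expand around a sequence of waves, and we keep the quadratic part of $L$.

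\medskip

\emph{Related literature about the drop.}
The linear frequencies are due to Rayleigh \cite{Ray}. For the Cauchy problem see \cite{BG,CS,SZ}. The rotating waves are constructed in \cite{BJL,BLL}, where their stability is not discussed. The closest results on stability are those of La Scala \cite{LS}, who proves conditional energetic stability of the circular drop in the plane, and of An, Ma and Wang \cite{AMW}, who prove coercivity of the second variation and linear stability for axisymmetric drops in slow rigid rotation. Irrotational rotating shapes have been computed as models of superfluid helium drops \cite{SM,ABP}. For rotating stars, the loss of minimality caused by a small distant mass is discussed by McCann \cite{McC}.

\medskip

\emph{Related literature about the stability of water waves.}
The energy--momentum method goes back to \cite{Ben,GSS}. Its applications to capillary--gravity waves in \cite{Mie,Buf,BGSW,VWW,GLLWY} are conditional on bounds for the solution in norms stronger than the energy.

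\medskip

\emph{Related literature about minimality and second variation.}
Local minimality is deduced from a positive second variation, by means of regularity theory, in \cite{AFM} for a nonlocal isoperimetric problem and in \cite{CJP,BM} for planar problems with a Neumann-type bulk energy. The functional \eqref{defD} is modeled on the relative energies of \cite{FH,FHLS}, and Lemma \ref{lem:graph} adapts the classical Lipschitz approximation by maximal functions. Lemma \ref{lem:ext} is a scalar form of a result of Cagnetti, Chambolle and Scardia \cite{CCS}; we include a short proof, based on the truncation argument of \cite{DCL}.

\section{Notations and preliminaries}\label{sec:prelim}

\underline{Normal coordinates}.
In $\{|d|<2\rho\}$ we write $x=y+tn(y)$ with $y=\pi(x)\in\Sigma$. Then $dx=q(y,t)\,dt\,d\mH^2(y)$, where $q=\det(I+t\mathsf S)=1+O(t)$ is bounded above and below. For $Z\subset\Sigma$ we write $|Z|=\mH^2(Z)$. Formulas \eqref{vPi}, with $\bar\ph$ in place of $\ph_*$, extend $v$ and $\Pi$ to $\R^3$. On $\pa\Om$ we put
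\[
\mathsf e:=1-\xi\cdot\nu\ge0,\qquad\text{so that}\qquad\int_{\pa\Om}\mathsf e=P(\Om)-\int_\Om\dv\xi .
\]
If $D=\mD(s|W)\le1$, separating the regions $|d|<D$ and $|d|\ge D$ gives
\begin{equation}\label{L1}
|\Om\sd\Om_*|\le CD .
\end{equation}

\noindent\underline{Inner and outer quantities}.
We denote by $L^\inn$ and $b^\inn$ the integrals defining $L$ and $b$, restricted to $\Om\cap B_{r_0}$. We put $L^\out=L-L^\inn$ and
\[
F(s):=E(s)-\om L^\inn(s)-\lambda|\Om| .
\]

\noindent\underline{Nearby references}.
The functional $\mD$ depends only on the pair $(\Om_*,\bar\ph)$, which we call a \emph{reference}. Another reference $(\Om_*',\bar\ph')$ is \emph{$\e$-close} to it if $\Om_*'=\Theta(\Om_*)$ for a diffeomorphism $\Theta$ of $\R^3$ with
\[
\|\Theta-\mathrm{id}\|_{C^4}+\|\bar\ph'-\bar\ph\|_{C^4}\le\e .
\]
For small $\e$ we use the same $\rho,\zeta,r_0$ for all these references, and all the constants in Sections \ref{sec:prelim}--\ref{sec:expansion} are uniform among them. For rotating drops, $W_k\to W$ means that $W_k$ is $\e_k$-close to $W$ with $\e_k\to0$, and that $(\om_k,\lambda_k)\to(\om,\lambda)$. Functions on $\Sigma_k$ are then identified with functions on $\Sigma$ by means of $\Theta_k$. The unit ball at rest is a rotating drop for every $\om$, with $\lambda=2\s$.

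\begin{lemma}\label{lem:change}
Let two references be $\e$-close to a fixed one, with $\e$ small, and let $D,D'$ be the corresponding values of $\mD$ at a state $s$. If $D\le1$, then $D'\le C(D+\e)$.
\end{lemma}

\begin{proof}
The quantities $\|\xi-\xi'\|_{C^1}$, $\|d-d'\|_\infty$, $\|U-U'\|_{L^2}$ and $|\Om_*\sd\Om_*'|$ are $O(\e)$. By \eqref{L1}, the last two terms of $(D')^2$ are at most $C(D^2+\e^2)$. For the first term,
\[
\int_{\pa\Om}(\mathsf e'-\mathsf e)=\int_\Om\dv(\xi-\xi')
=\int_\Sigma(1-\xi'\cdot n)+O(\e|\Om\sd\Om_*|)=O(\e^2+\e D),
\]
because $|\xi'|=1$ on $\Sigma$, and so $1-\xi'\cdot n=\frac12|\xi'-n|^2$.
\end{proof}

\noindent\underline{Functions of bounded variation}.
We use the coarea formula, the relative isoperimetric inequality and the space $SBV$ as in \cite{AFP}. Let $\mu^*$ denote the Hardy--Littlewood maximal function of a measure $\mu$. If $g\in BV$, then $g$ is $C\Lambda$-Lipschitz on the set of its Lebesgue points at which $|Dg|^*\le\Lambda$; see \cite[Section 6.6]{EG}. This is a local statement, and it also holds on compact surfaces.

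\medskip

\noindent\underline{The strong isoperimetric inequality}.
By \cite[Theorem 1.1]{FJ}, there is a constant $C$ such that, for every $C^1$ bounded open set with $|\Om|=4\pi/3$, there exists $z\in\R^3$ with
\begin{equation}\label{FJ}
\int_{\pa\Om}\Big|\nu-\frac{x-z}{|x-z|}\Big|^2d\mH^2\le C\,(P(\Om)-4\pi).
\end{equation}

\section{Approximation of the free boundary by a graph}\label{sec:graph}

Given a Lipschitz function $h:\Sigma\to[-\rho,\rho]$ and a set $Z\subset\Sigma$, put $\Gamma_Z=\{y+h(y)n(y):y\in Z\}$, and let $\Om_h$ be the bounded domain with boundary $\Gamma_\Sigma$. On $\Gamma_\Sigma$ one has
\begin{equation}\label{normal}
\nu\,d\mH^2=q(y,h)\,\big(\nabla d-\nabla(h\circ\pi)\big)\,d\mH^2(y),
\qquad \nabla(h\circ\pi)=(I+h\mathsf S)^{-1}\nabla_\Sigma h .
\end{equation}

\begin{lemma}\label{lem:graph}
There exist $\delta_1,C>0$ such that, if $D=\mD(s|W)\le\delta_1$, there are a Borel set $K\subset\Sigma$ and a Lipschitz function $h:\Sigma\to[-\rho,\rho]$ with the following properties. The set $\Gamma_K$ is contained in $\pa\Om$, the outer normals of $\Om$ and $\Om_h$ agree almost everywhere on it, and
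\begin{gather}
\|\nabla_\Sigma h\|_\infty\le C,\qquad\|h\|_{H^1(\Sigma)}\le CD,\qquad\|h\|_\infty\le CD^{1/2},\label{g1}\\
|\Sigma\setminus K|+\mH^2(\pa\Om\setminus\Gamma_K)\le CD^2,\qquad|\Om\sd\Om_h|\le CD^3.\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
For $Z\subset\Sigma$ let $Z^\sharp$ be the set of the points of $\pa\Om\cap\{|d|<2\rho\}$ that project into $Z$. Define the measure $\mu(Z):=\int_{Z^\sharp}\mathsf e\,d\mH^2$, so that $\mu(\Sigma)\le D^2$.

\emph{Step 1. Counting the crossings.}
By Sard's theorem, for almost every $y$ the segment $\{y+tn(y):|t|\le2\rho\}$ meets $\pa\Om$ transversally and finitely many times. Let $N_\pm(y)$ be the number of crossings with $|t|<2\rho$ and $\pm\nu\cdot\nabla d>0$. The two kinds alternate, so $N_+\le1+N_-$. At a crossing of negative sign one has $\mathsf e\ge1$, so the area formula gives $\int_ZN_-\le C\mu(Z)$. Since $1\le\mathsf e+(\nu\cdot\nabla d)_+$, the area formula also gives
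\begin{equation}\label{area}
\mH^2(Z^\sharp)\le\mu(Z)+C\int_ZN_+\le C\big(|Z|+\mu(Z)\big).
\end{equation}
Let $K_0$ be the set of the points $y$ as above for which
\[
N_-(y)=0,\qquad \beta(y):=\int_{-2\rho}^{2\rho}|\one_\Om-\one_{\Om_*}|(y+tn)\,|t|\,dt<\frac{\rho^2}2 .
\]
Since $\int_\Sigma(N_-+\beta)\le CD^2$, we have $|\Sigma\setminus K_0|\le CD^2$. For $y\in K_0$, the set $\Om$ meets the segment exactly in $\{t<\tau(y)\}$, for some $\tau(y)$ with $\tau^2/2=\beta$. In particular $|\tau|<\rho$.

\emph{Step 2. The height function.}
Put $g(y):=\int_{-\rho}^\rho(\one_\Om-\one_{\Om_*})(y+tn)\,dt$. Then $|g|\le\rho$, and $g=\tau$ on $K_0$. Given a $C^1$ tangent field $X$ on $\Sigma$, define
\[
Y(y+tn):=q(y,t)^{-1}(I+t\mathsf S)X(y).
\]
This field is tangent to the level sets of $d$, and $\dv Y=q^{-1}\dv_\Sigma X$ by the Piola identity. Hence
\[
\int_\Sigma g\,\dv_\Sigma X=\int_{\{|d|<\rho\}}(\one_\Om-\one_{\Om_*})\dv Y=\int_{\pa\Om\cap\{|d|<\rho\}}Y\cdot(\nu-\nabla d)\,d\mH^2 .
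\]
In this region $|\nu-\nabla d|^2=2\mathsf e$. Thus $g\in BV(\Sigma)$ and, by the Cauchy--Schwarz inequality and \eqref{area},
\[
|Dg|(Z)\le C\mu(Z)^{1/2}\big(|Z|+\mu(Z)\big)^{1/2}.
\]
Therefore $|Dg|^*\le C$ wherever $\mu^*\le1$. Let $K$ be the set of the Lebesgue points of $g$ in $K_0\cap\{\mu^*\le1\}$. The weak maximal inequality gives $|\Sigma\setminus K|\le CD^2$, and $g$ is $C$-Lipschitz on $K$. Let $h$ be a $C$-Lipschitz extension of $g|_K$ with $|h|\le\rho$.

\emph{Step 3. The estimates.}
By construction $K^\sharp=\Gamma_K$. Apply \eqref{area} to $\Sigma\setminus K$, and use that $\mathsf e=1$ where $|d|\ge2\rho$. This gives $\mH^2(\pa\Om\setminus\Gamma_K)\le CD^2$.

Almost everywhere on $\Gamma_K$ the two surfaces have the same tangent plane, and both outer normals have a positive component along $\nabla d$. So the normals agree. It follows that
\[
|D(\one_\Om-\one_{\Om_h})|(\R^3)\le\mH^2(\pa\Om\setminus\Gamma_K)+\mH^2(\Gamma_{\Sigma\setminus K})\le CD^2,
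\]
and the Sobolev inequality in $BV(\R^3)$ gives $|\Om\sd\Om_h|\le CD^3$. By \eqref{normal},
\begin{equation}\label{tilt}
\int_{\Gamma_K}\mathsf e\,d\mH^2=\int_Kq(y,h)\,\frac{|\nabla(h\circ\pi)|^2}{1+\sqrt{1+|\nabla(h\circ\pi)|^2}}\,d\mH^2(y).
\end{equation}
Since the slope is bounded, $\int_K|\nabla_\Sigma h|^2\le CD^2$. Also $\int_Kh^2=2\int_K\beta\le CD^2$. The set $\Sigma\setminus K$ contributes at most $CD^2$ to both integrals. Finally, $\|h\|_\infty^4\le C\|h\|_{L^2}^2$ because $h$ is bounded and $C$-Lipschitz on a surface.
\end{proof}

Outside $B_{r_0-1}$ one has $\xi=U=0$, and $\Om_h\subset B_{r_0-1}$. Hence, if $D=\dist(s,W)\le\delta_1$,
\begin{equation}\label{far}
|\Om\setminus B_{r_0-1}|\le CD^3,\qquad
\mH^2(\pa\Om\setminus B_{r_0-1})+\int_{\Om\setminus B_{r_0-1}}|u|^2\le D^2 .
\end{equation}

\section{Extension of the velocity potential}\label{sec:extension}

\begin{lemma}\label{lem:ext}
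Let $G=\Phi(\Om_*)$, where $\Phi$ is a bi-Lipschitz homeomorphism of $\R^3$. Let $w\in SBV(G)$ have $\nabla w\in L^2(G)$ and a jump set of area at most $\e$, with $\e>0$. Then there exists $\tilde w\in H^1(\R^3)$ such that
\[
\|\tilde w\|_{H^1(\R^3)}\le C\|\nabla w\|_{L^2(G)},\qquad
\big|\{x\in G:\nabla\tilde w\ne\nabla w\}\big|\le C\e^{3/2}.
\]
The constant depends only on $\Om_*$ and on the Lipschitz constants of $\Phi$ and $\Phi^{-1}$.
\end{lemma}

\begin{proof}
By a change of variables we may take $G=\Om_*$. If $\nabla w=0$ or $\e$ is not small, take $\tilde w=0$. Otherwise we may assume that $\|\nabla w\|_{L^2}=1$ and that $0$ is a median of $w$.

For $j\ge1$ put $t_j:=\inf\{t\ge0:|\{w>t\}|\le2^{-j}|G|\}$, so that $t_1=0$. For $t\in(t_j,t_{j+1})$, the relative isoperimetric inequality bounds the perimeter of $\{w>t\}$ in $G$ from below by $c2^{-2j/3}$. The coarea formula for the truncation of $w$ between $t_j$ and $t_{j+1}$ then gives
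\[
c\,2^{-2j/3}(t_{j+1}-t_j)\le\int_{\{w>t_j\}}|\nabla w|+\e(t_{j+1}-t_j)\le C2^{-j/2}+\e(t_{j+1}-t_j).
\]
Thus $t_{j+1}-t_j\le C2^{j/6}$ as long as $c2^{-2j/3}\ge2\e$. Sum over these $j$, and argue in the same way for $-w$. We find a level $M\le C\e^{-1/4}$ such that $|\{|w|>M\}|\le C\e^{3/2}$.

Let $w_M$ be the truncation of $w$ at $\pm M$, extended by reflection across $\Sigma$ to a neighborhood of $\overline G$. The absolutely continuous part of $Dw_M$ is bounded in $L^2$, and the singular part has mass at most $CM\e\le C\e^{3/4}$. Put $\Lambda=\e^{-3/4}$. The $L^2$ and the weak $L^1$ maximal inequalities give
\[
\big|\{|Dw_M|^*>\Lambda\}\big|\le C\Lambda^{-2}+C\Lambda^{-1}\e^{3/4}\le C\e^{3/2}.
\]
On the rest of $G$, up to a null set, $w_M$ is $C\Lambda$-Lipschitz; for distant points this follows from $M\le C\Lambda$. Let $\hat w$ be a $C\Lambda$-Lipschitz extension of this restriction. Then $\nabla\hat w=\nabla w$ outside a set of measure at most $C\e^{3/2}$, and
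\[
\int_G|\nabla\hat w|^2\le1+C\Lambda^2\e^{3/2}\le C .
\]
Subtract from $\hat w$ its mean on $G$, and extend the result from $H^1(G)$ to $H^1(\R^3)$.
\end{proof}

\section{Second order expansion of the energy}\label{sec:expansion}

\begin{proposition}\label{prop:exp}
Let $W_k\to W$ be rotating drops, with domains $\Om_{*k}$ and functionals $F_k$. Let $s_k=(\Om_k,u_k)$ be states with $0<D_k:=\mD(s_k|W_k)\to0$. Along a subsequence, there exist $h\in H^1(\Sigma)$, $\psi\in H^1(\Om_*)$ and $\alpha_1,\alpha_2\ge0$ such that
\begin{gather}
\tfrac12\|h\|^2_{H^1(\Sigma)}+\|\nabla\psi\|^2_{L^2(\Om_*)}+\alpha_1+2\alpha_2=1,\label{e1}\\
F_k(s_k)-F_k(W_k)=D_k^2\big(Q(h,\psi)+\s\alpha_1+\alpha_2+o(1)\big),\label{e2}\\
\limsup\frac1{D_k^2}\Big(\s\mH^2(\pa\Om_k\setminus B_{r_0-1})+\frac12\int_{\Om_k\setminus B_{r_0-1}}|u_k|^2\Big)\le\s\alpha_1+\alpha_2,\label{e3}\\
\frac1{D_k}\int_{B_{r_0}}(\one_{\Om_k}-\one_{\Om_{*k}})\,g\to\int_\Sigma hg\qquad\text{for all }g\in C^1(\R^3),\label{e4}\\
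\frac1{D_k}\,\one_{\Om_k}(u_k-U_k)\rightharpoonup\one_{\Om_*}\nabla\psi\quad\text{in }L^2(\R^3).\label{e5}
\end{gather}
Moreover, there are functions $\hat h_k\to h$ and $\hat\psi_k\to\psi|_\Sigma$ in $L^2(\Sigma)$ such that
\begin{equation}\label{e6}
L^\inn(s_k)-L(W_k)=D_k\int_{\Sigma_k}\big(\hat h_k\,\mJ y\cdot U_k+\hat\psi_k\,\mJ y\cdot n_k\big)
-D_k^2\int_\Sigma\psi\,\mJ y\cdot\nabla_\Sigma h+O(\gamma_kD_k^2)+o(D_k^2),
\end{equation}
where $\gamma_k:=\|U_k\|_{C^1}+\|\mJ y\cdot n_k\|_{L^\infty(\Sigma_k)}$. In particular $D_k^{-1}(L^\inn(s_k)-L(W_k))\to\mL(h,\psi)$.
\end{proposition}

\begin{proof}
\emph{Step 1. An exact identity.}
Put $f_k:=\s\dv\xi_k+\Pi_k-\lambda_k$. This function is bounded in $C^2(\R^3)$, and it vanishes on $\Sigma_k$ by \eqref{steady}. Since $\pa_n\Delta d=-|\mathsf S|^2$, its normal derivative on $\Sigma_k$ converges uniformly to $\pa_n\Pi-\s|\mathsf S|^2$. Write $u_k=U_k+(u_k-U_k)$ and $P(\Om_k)=\int_{\pa\Om_k}\mathsf e+\int_{\Om_k}\dv\xi_k$. Then
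\begin{equation}\label{identity}
\begin{split}
F_k(s_k)-F_k(W_k)={}&\s\int_{\pa\Om_k}\mathsf e+\int_{\R^3}(\one_{\Om_k}-\one_{\Om_{*k}})f_k\\
&+\int_{\Om_k\cap B_{r_0}}v_k\cdot(u_k-U_k)+\frac12\int_{\Om_k}|u_k-U_k|^2 .
\end{split}
\end{equation}

\emph{Step 2. The limit objects.}
Let $h_k,K_k$ be given by Lemma \ref{lem:graph}, and let $G_k$ be the domain bounded by the graph of $h_k$ over $\Sigma_k$. The map
\[
y+tn_k\mapsto y+(t+\zeta(t)h_k(y))\,n_k,
\]
extended by the identity, sends $\Om_{*k}$ onto $G_k$. By \eqref{g1} it is bi-Lipschitz, uniformly in $k$.

Write $u_k=\nabla\ph_k$. The function $\one_{\Om_k}(\ph_k-\bar\ph_k)$ belongs to $SBV(G_k)$. Its jump set lies in $\pa\Om_k\cap G_k\subset\pa\Om_k\setminus\Gamma_{K_k}$, and so has area $O(D_k^2)$. Lemma \ref{lem:ext} and \eqref{g2} give $\psi_k\in H^1(\R^3)$ and a set $G_k'\subset G_k\cap\Om_k$ such that
\begin{equation}\label{Gk}
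\|\psi_k\|_{H^1}\le CD_k,\qquad \nabla\psi_k=u_k-U_k\ \text{ on }G_k',\qquad|(G_k\cup\Om_k)\setminus G_k'|\le CD_k^3 .
\end{equation}
We pass to a subsequence along which $\hat h_k:=h_k/D_k\rightharpoonup h$ in $H^1(\Sigma)$ and $\psi_k/D_k\rightharpoonup\psi$ in $H^1(\R^3)$. We may also assume that each of the three terms of \eqref{defD}, divided by $D_k^2$, converges. Then $\hat h_k\to h$ in $L^2(\Sigma)$.

Put $\hat\psi_k(y):=\psi_k(y+h_k(y)n_k(y))/D_k$. Integration along the normals shows that $\hat\psi_k$ differs from the trace of $\psi_k/D_k$ on $\Sigma_k$ by $O(\|h_k\|_\infty^{1/2})$ in $L^2$. By compactness of the trace operator, $\hat\psi_k\to\psi|_\Sigma$ in $L^2(\Sigma)$. Since $|G_k'\sd\Om_*|\to0$ and $|\Om_k\setminus G'_k|\to0$, \eqref{e5} follows from \eqref{Gk}.

\emph{Step 3. The volume terms.}
In the integral of a bounded function we may replace $\Om_k$ by $G_k$, with an error $O(D_k^3)$. Normal coordinates then give \eqref{e4}. Since $\int|h_k|^3\le\|h_k\|_\infty\|h_k\|_{L^2}^2=o(D_k^2)$, they also give
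\[
\frac1{D_k^2}\int(\one_{\Om_k}-\one_{\Om_{*k}})f_k\to\frac12\int_\Sigma(\pa_n\Pi-\s|\mathsf S|^2)h^2,
\qquad
\frac1{D_k^2}\int_{\Om_k\sd\Om_{*k}}\min\{|d_k|,1\}\to\frac12\int_\Sigma h^2 .
\]

\emph{Step 4. The defects.}
We have $|\Sigma_k\setminus K_k|\to0$, and $h_k$ and its gradient are bounded and tend to zero in measure. By \eqref{tilt} and weak lower semicontinuity,
\[
\liminf D_k^{-2}\int_{\Gamma_{K_k}}\mathsf e\ge\frac12\int_\Sigma|\nabla_\Sigma h|^2 .
\]
In the same way $\liminf D_k^{-2}\int_{G_k'}|u_k-U_k|^2\ge\int_{\Om_*}|\nabla\psi|^2$. Define
\[
\alpha_1:=\lim\frac1{D_k^2}\int_{\pa\Om_k}\mathsf e-\frac12\int_\Sigma|\nabla_\Sigma h|^2,\qquad
2\alpha_2:=\lim\frac1{D_k^2}\int_{\Om_k}|u_k-U_k|^2-\int_{\Om_*}|\nabla\psi|^2 .
\]
These numbers are nonnegative, and \eqref{e1} holds. Inequality \eqref{e3} holds because $\Gamma_{K_k}$ and $G_k'$ lie in $B_{r_0-1}$, while $\mathsf e=1$ and $U_k=0$ outside that ball.

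\emph{Step 5. The mixed term.}
Let $X$ be a $C^1$ vector field. By \eqref{Gk} and the Cauchy--Schwarz inequality,
\begin{equation}\label{mixed}
\int_{\Om_k\cap B_{r_0}}X\cdot(u_k-U_k)
=\int_{\pa G_k}\psi_k\,X\cdot\nu-\int_{G_k}\psi_k\dv X+O\big(\|X\|_{L^\infty(B_{r_0})}D_k^{5/2}\big).
\end{equation}
Take $X=v_k$. Its divergence vanishes in $\Om_{*k}$ and is $O(|d_k|)$ outside. Hence the volume integral on the right is at most $CD_k(\int|h_k|^3)^{1/2}=o(D_k^2)$.

On $\Sigma_k$ we have $v_k\cdot n_k=0$ and $\dv v_k=0$, so $\pa_n(v_k\cdot\nabla d_k)=-\dv_{\Sigma_k}v_k$. By \eqref{normal}, on $\pa G_k$,
\[
v_k\cdot\nu\,d\mH^2=\Big(-\dv_{\Sigma_k}(h_kv_k)+O\big(h_k^2+|h_k||\nabla h_k|\big)\Big)\,d\mH^2(y).
\]
The remainder is $o(D_k)$ in $L^2$, by \eqref{g1}. The main term, divided by $D_k$, converges weakly in $L^2$, while $\hat\psi_k$ converges strongly. So the third term of \eqref{identity}, divided by $D_k^2$, tends to $-\int_\Sigma\psi\dv_\Sigma(hv)$. This proves \eqref{e2}.

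\emph{Step 6. The angular momentum.}
We have
\[
L^\inn(s_k)-L(W_k)=\int(\one_{\Om_k}-\one_{\Om_{*k}})\,\mJ x\cdot U_k+\int_{\Om_k\cap B_{r_0}}\mJ x\cdot(u_k-U_k).
\]
As in Step 3, the first integral equals $\int_{\Sigma_k}h_k\,\mJ y\cdot U_k+O(\gamma_kD_k^2)$. For the second we use \eqref{mixed} with the divergence free field $X=\mJ x$. Since $\mJ(y+tn)\cdot n=\mJ y\cdot n$, formula \eqref{normal} gives
\[
\mJ x\cdot\nu\,d\mH^2=\Big(\mJ y\cdot n_k-\mJ y\cdot\nabla_{\Sigma_k}h_k+O\big(\gamma_k|h_k|+|h_k||\nabla h_k|\big)\Big)\,d\mH^2(y)
\]
on $\pa G_k$. Passing to the limit as in Step 5, we obtain \eqref{e6}.
\end{proof}

By \eqref{e1}, the limits in \eqref{e2} and \eqref{e6} are bounded. Arguing by contradiction, we deduce that, for a fixed $W$ and small $D=\dist(s,W)$,
\begin{equation}\label{upper}
|F(s)-F(W)|\le CD^2,\qquad|L^\inn(s)-L(W)|\le CD .
\end{equation}

\section{The small waves and their second variation}\label{sec:small}

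We use the following part of \cite[Theorem 1.1]{BLL}. The waves of that paper turn clockwise, so we reverse the sign of the potential.

\begin{proposition}[From \cite{BLL}]\label{prop:BLL}
Let $\ell_0\ge2$, $1\le m_0\le\ell_0$ and $s>1$. For every small $a>0$ there exist solutions of \eqref{steady} with $\Sigma=\{(1+\eta(y))y:y\in\S^2\}$, $\lambda=2\s$ and $L=a$, such that
\[
|\om-\om_0|+\|\eta\|_{H^{s+3/2}(\S^2)}+\|\ph_*((1+\eta)y)\|_{H^{s+1}(\S^2)}\le C\sqrt a .
\]
If $(\ell_0,\pm m_0)$ are the only solutions of
\begin{equation}\label{res}
\s\ell(\ell-1)(\ell+2)=\om_0^2m^2,\qquad\ell\ge2,\quad|m|\le\ell,
\end{equation}
the corresponding orbit depends analytically on $a$.
\end{proposition}

We take $s=10$. By Schauder estimates, $\eta$ and a suitable extension $\bar\ph$ are $O(\sqrt a)$ in $C^7$. The barycenter lies on the $x_3$ axis, because it moves with constant velocity and also rotates with $\om\ne0$. A vertical translation of size $O(\sqrt a)$ brings it to the origin. The dilation by a factor $\tau$, which replaces $\ph_*$ by $\tau^{1/2}\ph_*(\cdot/\tau)$, preserves \eqref{steady} and multiplies $\om,\lambda,L$ by $\tau^{-3/2},\tau^{-1},\tau^{7/2}$. We choose $\tau=1+O(\sqrt a)$ so that the volume becomes $4\pi/3$, and we call $a$ the new angular momentum.

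These are the small waves of type $(\ell_0,m_0)$. They are radial graphs, they are $C\sqrt a$-close to the unit ball at rest, and $(\om,\lambda)\to(\om_0,2\s)$ as $a\to0$.

Since $(\ell-1)(\ell+2)/\ell$ is increasing, the only solutions of \eqref{res} for the type $(2,2)$ are $(2,\pm2)$. In this case the new angular momentum is a continuous function of the old one, so it takes every small positive value. For each such value we choose one wave $W_a$, and we rotate it so that its domain satisfies
\begin{equation}\label{axes}
\int_\Om x_1x_2=0,\qquad\int_\Om(x_1^2-x_2^2)\ge0 .
\end{equation}

Put $\mM:=\mJ y\cdot\nabla_{\S^2}$. At the unit ball, the form \eqref{defQ} is
\[
Q_\om(h,\psi)=\frac12\int_{B_1}|\nabla\psi|^2+\frac\s2\int_{\S^2}\big(|\nabla_{\S^2}h|^2-2h^2\big)-\om L_2(h,\psi),
\qquad L_2(h,\psi):=-\int_{\S^2}\psi\,\mM h .
\]
Let $h_{\ell m}$ and $\psi_{\ell m}$ be the coefficients of $h$ and $\psi|_{\S^2}$ in an orthonormal basis of complex spherical harmonics, on which $\mM$ acts as $\mathrm im$. We call $(h,\psi)$ \emph{centered} if $h_{\ell m}=0$ for $\ell\le1$, that is, if $\int h=0$ and $\int hy=0$.

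\begin{lemma}\label{lem:sphere}
Let $N\ge2$ and $\om^2=\s(N-1)(N+2)/N$. Consider the centered pairs, and assume that they are $N$-fold if $N\ge3$. On these pairs $Q_\om\ge0$. Equality holds exactly on the two-dimensional space $\mathcal K_N$ on which $h$ contains only the modes $(N,\pm N)$ and $\psi$ is the harmonic function with $\pa_n\psi=-\om\mM h$.
\end{lemma}

\begin{proof}
One has $\int_{B_1}|\nabla\psi|^2\ge\sum\ell|\psi_{\ell m}|^2$, with equality if and only if $\psi$ is harmonic. Completing the square,
\[
2Q_\om\ge\sum_{\ell\ge1,\,m}\ell\,\Big|\psi_{\ell m}+\frac{\mathrm i\om m}{\ell}h_{\ell m}\Big|^2
+\sum_{\ell\ge2,\,m}\Big(\s(\ell-1)(\ell+2)-\frac{\om^2m^2}\ell\Big)|h_{\ell m}|^2 .
\]
The last coefficient is positive for $m=0$. If $m\ne0$ and $h_{\ell m}\neq0$, then $\ell\ge N$, and
\[
\frac{\om^2m^2}\ell\le\om^2\ell\le\s(\ell-1)(\ell+2),
\]
with equality only for $\ell=|m|=N$.
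\end{proof}

\begin{lemma}\label{lem:profile}
Let $W_k$ be small waves of type $(\ell_0,m_0)$ with angular momenta $a_k\to0$. Along a subsequence, $(\eta_k,\bar\ph_k)/\sqrt{a_k}$ converges in $C^4$ to a limit $w=(h_w,\psi_w)$. The pair $w$ is centered, $\psi_w$ is harmonic in $B_1$ with $\pa_n\psi_w=-\om_0\mM h_w$, the function $h_w$ contains only modes that satisfy \eqref{res}, and $L_2(w)=1$. Moreover
\begin{equation}\label{lim}
\frac{\mJ y\cdot n_k}{\sqrt{a_k}}\to-\mM h_w,\qquad\frac{\mJ y\cdot U_k}{\sqrt{a_k}}\to\mM\psi_w\quad\text{uniformly},
\end{equation}
and $E(W_k)=4\pi\s+\om_0a_k+o(a_k)$.
\end{lemma}

\begin{proof}
The convergence follows from the $C^7$ bounds. The limit is centered because of the normalization of volume and barycenter. Since $n_k=y-\nabla_{\S^2}\eta_k+O(a_k)$, we get \eqref{lim}, and the identity $a_k=\int_{\Sigma_k}\bar\ph_k\,\mJ y\cdot n_k$ gives $L_2(w)=1$. Dividing \eqref{steady} by $\sqrt{a_k}$, we find that $\psi_w$ is harmonic and that
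\[
\pa_n\psi_w=-\om_0\mM h_w,\qquad-\s(\Delta_{\S^2}+2)h_w-\om_0\mM\psi_w=\text{constant}.
\]
Hence $h_w$ contains only modes that satisfy \eqref{res}, and $Q_{\om_0}(w)=0$. Finally,
\[
P(\Om_{*k})-2|\Om_{*k}|=\frac{4\pi}3+\frac12\int_{\S^2}\big(|\nabla_{\S^2}\eta_k|^2-2\eta_k^2\big)+O(a_k^{3/2}),
\]
so $(E(W_k)-4\pi\s)/a_k\to Q_{\om_0}(w)+\om_0L_2(w)=\om_0$.
\end{proof}

For the waves $W_a$, the normalization \eqref{axes} makes the limit unique:
\begin{equation}\label{w}
w=c_0\,\big(y_1^2-y_2^2,\ 2\om_*x_1x_2\big),\qquad c_0^2=\frac{15}{32\pi\om_*},\quad c_0>0 .
\end{equation}
For any profile $w$ we put
\[
\mL_w(h,\psi):=\int_{\S^2}(h\,\mM\psi_w-\psi\,\mM h_w),\qquad\text{so that }\mL_w(w)=2L_2(w)=2 .
\]

\begin{proof}[Proof of Theorem \ref{thm:class}]
It is enough to reach the conclusions along a subsequence of an arbitrary sequence $W_k$ with $a_k\to0$. Take the subsequence of Lemma \ref{lem:profile}. By \eqref{lim}, $\mJ y\cdot n_k\not\equiv0$.

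We transport everything to the unit ball and use the norm $\|(h,\psi)\|^2=\|h\|_{H^1}^2+\|\nabla\psi\|_{L^2}^2$. The forms $Q_k$ of $W_k$ converge in norm to $Q_{\om_0}$. Divide the last two conditions in \eqref{defZ} by $\sqrt{a_k}$. Then the six functionals that define $\mZ_k$ converge in norm, up to sign, to
\begin{equation}\label{limZ}
\int h,\qquad\int h\,y,\qquad\int h\,\mM h_w,\qquad\mL_w(h,\psi).
\end{equation}

$(i)$ and $(iii)$. Let $\ell_0=m_0=N$. Suppose that $z_k\in\mZ_k$, $\|z_k\|=1$ and $Q_k(z_k)\le0$, with $z_k$ being $N$-fold in case $(iii)$. Along a subsequence $z_k\rightharpoonup z$, and the functionals \eqref{limZ} vanish at $z$. The terms of $Q_{\om_0}$ other than the two Dirichlet integrals are weakly continuous. Therefore
\[
0\ge Q_{\om_0}(z)+\tfrac12\min\{1,\s\}\,(1-\|z\|^2).
\]
By Lemma \ref{lem:sphere}, $\|z\|=1$ and $z\in\mathcal K_N$. The same lemma shows that $w\in\mathcal K_N$, so this space is spanned by $w$ and $(\mM h_w,\mJ x\cdot\nabla\psi_w)$. The third condition in \eqref{limZ} forces $z$ to be a multiple of $w$, and the fourth gives $z=0$. This is a contradiction. The assertion of $(iii)$ about solutions is proved at the end of Section \ref{sec:dynamics}.

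$(ii)$ Here $\om_0>\om_*$, so $(2,\pm2)$ do not solve \eqref{res}. Let $z$ be the pair in \eqref{w}. By orthogonality of spherical harmonics, all the functionals \eqref{limZ} vanish at $z$. They are linearly independent, because $\mM h_w\ne0$ is orthogonal to the modes with $\ell\le1$, and only $\mL_w$ depends on $\psi$. Hence $z$ is a limit of elements $z_k\in\mZ_k$, and
\[
Q_k(z_k)\to Q_{\om_0}(z)=Q_{\om_*}(z)-(\om_0-\om_*)L_2(z)=\om_*-\om_0<0 .\qedhere
\]
\end{proof}

\section{The ground state}\label{sec:ground}

We first compute how much angular momentum a distant portion of fluid can carry. Put $A:=\s(36\pi)^{1/3}$, so that a ball of volume $\mathsf m$ has surface energy $A\mathsf m^{2/3}$. For $\mathsf m,\mathsf k\ge0$ and $e=A\mathsf m^{2/3}+\mathsf k$, an elementary maximization gives
\begin{equation}\label{gamma}
\sqrt{2\mathsf m\mathsf k}\le\gamma\,e^{5/4},\qquad\gamma^2:=\frac45\Big(\frac35\Big)^{3/2}A^{-3/2},
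\end{equation}
with equality when $\mathsf k=2e/5$. The constant in \eqref{kappa} is characterized by
\begin{equation}\label{kappa2}
\kappa_*\,\gamma\,\om_*^{5/4}=1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ground}$(i)$]
Suppose that the statement is false. Then there exist $a_k\to0$ and $s_k\in\mathcal A(\kappa,a_k)$ such that, with $W_k:=W_{a_k}$,
\begin{equation}\label{contra}
E(s_k)-E(W_k)<\tfrac1k\min\{\dist(s_k,W_k)^2,\,a_k\}.
\end{equation}
We rotate $s_k$ so that $\Om_k$ satisfies \eqref{axes}. Put $D_k:=\mD(s_k|W_k)$ and $R_k:=\kappa a_k^{-1/4}$. By \eqref{contra} and Lemma \ref{lem:profile}, $D_k>0$ and
\begin{equation}\label{Ebound}
E(s_k)\le4\pi\s+\om_*a_k+o(a_k).
\end{equation}

\emph{Step 1. We claim that $D_k\le C\sqrt{a_k}$.}
Let $z_k$ be the center given by \eqref{FJ} for $\Om_k$, and let $B'$ be the unit ball centered at $z_k$. Let $d',\xi'$ be the functions associated with $B'$. By the divergence theorem and $|\Om_k|=|B'|$,
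\[
\frac12\int_{\pa\Om_k}\Big|\nu-\frac{x-z_k}{|x-z_k|}\Big|^2=P(\Om_k)-4\pi+\int_{\Om_k\sd B'}\Big|\frac2{|x-z_k|}-2\Big| .
\]
The last integrand is at least $\min\{|d'|,1\}$. So \eqref{FJ} and \eqref{Ebound} give $\int_{\Om_k\sd B'}\min\{|d'|,1\}\le Ca_k$. Since $|\dv\xi'-2|\le C\min\{|d'|,1\}$, we also get
\[
\int_{\pa\Om_k}(1-\xi'\cdot\nu)=P(\Om_k)-4\pi-\int(\one_{\Om_k}-\one_{B'})(\dv\xi'-2)\le Ca_k .
\]
The kinetic energy is $O(a_k)$ as well. Thus the value of $\mD$ at $s_k$, relative to the ball $B'$ at rest, is $O(\sqrt{a_k})$.

By \eqref{L1} and Lemma \ref{lem:graph}, $|\Om_k\sd B'|\le C\sqrt{a_k}$, and the part of $\Om_k$ where $|x-z_k|\ge2$ has volume $O(a_k^{3/2})$. In particular $B'$ meets $\Om_k$, so $|z_k|\le R_k+1$. Since $b(s_k)=0$,
\[
\frac{4\pi}3|z_k|=\Big|\int(\one_{\Om_k}-\one_{B'})(x-z_k)\Big|\le C\sqrt{a_k}+CR_ka_k^{3/2}\le C\sqrt{a_k}.
\]
Hence both $B'$ and $W_k$ are $C\sqrt{a_k}$-close to the unit ball at rest. The claim follows from Lemma \ref{lem:change}.

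\emph{Step 2. The limit.}
We apply Proposition \ref{prop:exp}, where the limit drop is the unit ball with $\om=\om_*$. We may assume that $D_k/\sqrt{a_k}\to\tau\in[0,\infty)$. Let $g$ be a polynomial of degree at most $2$. By \eqref{far} and Step 1,
\[
\int_{\Om_k\setminus B_{r_0}}|g|\le CR_k^2D_k^3\le C\sqrt{a_k}\,D_k=o(D_k).
\]
So \eqref{e4} gives
\begin{equation}\label{moments}
\int_{\Om_k}g-\int_{\Om_{*k}}g=D_k\int_{\S^2}hg+o(D_k).
\end{equation}
Taking $g=1,\ x_1,\ x_2,\ x_3,\ x_1x_2$, we see that $(h,\psi)$ is centered and that $\int h\,y_1y_2=0$.

\emph{Step 3. The distant fluid.}
By \eqref{far} and the coarea formula, there exists $r_k\in(r_0-1,r_0)$ such that $\mH^2(\Om_k\cap\pa B_{r_k})\le CD_k^3$ and $\mH^2(\pa\Om_k\cap\pa B_{r_k})=0$. Put
\[
\mathsf m_k:=|\Om_k\setminus B_{r_k}|\le CD_k^3,\qquad
\mathsf k_k:=\frac12\int_{\Om_k\setminus B_{r_k}}|u_k|^2,\qquad
e_k:=A\mathsf m_k^{2/3}+\mathsf k_k .
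\]
The isoperimetric inequality, applied to the two parts of $\Om_k$, gives
\[
\s\mH^2(\pa\Om_k\setminus B_{r_k})\ge A\mathsf m_k^{2/3}-CD_k^3,\qquad
\mH^2(\pa\Om_k\cap B_{r_k})\ge4\pi-CD_k^3 .
\]
Together with \eqref{e3} and \eqref{Ebound}, these inequalities imply
\[
\limsup\frac{e_k}{D_k^2}\le\s\alpha_1+\alpha_2,\qquad e_k\le\om_*a_k(1+o(1)).
\]
By the Cauchy--Schwarz inequality, \eqref{gamma} and \eqref{kappa2},
\begin{equation}\label{Lout}
\om_k|L^\out(s_k)|\le\om_kR_k\sqrt{2\mathsf m_k\mathsf k_k}
\le\om_k\kappa\gamma\Big(\frac{e_k}{a_k}\Big)^{1/4}e_k\le\Big(\frac\kappa{\kappa_*}+o(1)\Big)e_k .
\end{equation}

\emph{Step 4. The limit lies in the kernel.}
The states $s_k$ and $W_k$ have the same volume and the same angular momentum. Therefore
\[
E(s_k)-E(W_k)=F_k(s_k)-F_k(W_k)-\om_kL^\out(s_k).
\]
Divide by $D_k^2$ and use \eqref{contra}, \eqref{e2} and \eqref{Lout}. We obtain
\[
0\ge Q_{\om_*}(h,\psi)+\Big(1-\frac\kappa{\kappa_*}\Big)(\s\alpha_1+\alpha_2).
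\]
Since $\kappa<\kappa_*$, Lemma \ref{lem:sphere} with $N=2$ shows that $\alpha_1=\alpha_2=0$ and $(h,\psi)\in\mathcal K_2$. Because $\int h\,y_1y_2=0$, we have $(h,\psi)=p\,w$, with $w$ as in \eqref{w} and $\psi$ taken modulo constants. By \eqref{e1}, $p\ne0$. Moreover $L^\out(s_k)=o(D_k^2)$, by \eqref{Lout}.

\emph{Step 5. Conclusion.}
In \eqref{e6} we have $\gamma_k=O(\sqrt{a_k})$. Using \eqref{lim}, we get
\[
0=L(s_k)-a_k=D_k\sqrt{a_k}\,\mL_w(pw)+D_k^2L_2(pw)+o(D_k\sqrt{a_k}).
\]
Hence $2p+\tau p^2=0$, that is, $\tau p=-2$. Now take $g=x_1^2-x_2^2$ in \eqref{moments}:
\[
\frac1{\sqrt{a_k}}\int_{\Om_k}(x_1^2-x_2^2)\ \to\ (1+\tau p)\,c_0\int_{\S^2}(y_1^2-y_2^2)^2<0 .
\]
This contradicts \eqref{axes}, and \eqref{mainineq} is proved. Finally, $W_a\in\mathcal A(\kappa,a)$ for small $a$, and $\dist(s,W_a)=0$ only if $s$ is a rotation of $W_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ground}$(ii)$]
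Fix $\kappa'\in(\kappa_*,\kappa)$, and put
\[
R:=\kappa'a^{-1/4},\qquad e:=(\kappa_*/\kappa')^{4/5}\,\om_*a .
\]
By \eqref{kappa2}, $R\gamma e^{5/4}=a$. Choose $\mathsf m,\mathsf k$ that give equality in \eqref{gamma}. Place a ball of volume $\mathsf m$ at the point $(R,0,0)$, and give it the velocity $(0,\sqrt{2\mathsf k/\mathsf m},0)$. Add a ball of volume $4\pi/3-\mathsf m$ at rest, and translate it by $O(\mathsf mR)=o(1)$ so that the total barycenter is the origin. For small $a$ this state belongs to $\mathcal A(\kappa,a)$, and its energy is at most $4\pi\s+e$. By Lemma \ref{lem:profile}, this is less than $E(W_a)$.

Now extend the potential to a smooth function on $\R^3$ and join the two balls by a thin tube. This changes $E$, $L$, $b$ and the volume as little as we wish. We restore the constraints by a dilation, a translation and a multiplication of $u$ by a constant, all close to the identity.
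\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
The state $(\Om,\om_*\nabla\ph_1)$ has angular momentum $a=\om_*I(\Om)$ and kinetic energy $\s I(\Om)$. Theorem \ref{thm:ground}$(i)$ and Lemma \ref{lem:profile} give
\[
\s(P(\Om)-4\pi)+\s I(\Om)\ge\om_*a\,(1-o(1))=2\s I(\Om)(1-o(1)).
\]
For $W_a$ one has $\nabla\ph_*=\om\nabla\ph_1$ with $\om\to\om_*$, and the same computation gives asymptotic equality.
\end{proof}

\section{Coercivity at arbitrary amplitude}\label{sec:coercivity}

The next estimate involves only the inner quantities, so it needs no bound on the size of $\Om$.

\begin{proposition}\label{prop:coer}
Let $W$ be strictly stable. There exist $\delta_2,c,C>0$ such that every state with $|\Om|=|\Om_*|$ and $\dist(s,W)\le\delta_2$ satisfies
\begin{equation}\label{coer}
c\,\dist(s,W)^2\le F(s)-F(W)+C\Big(|b^\inn(s)|^2+\big(L^\inn(s)-L(W)\big)^2\Big).
\end{equation}
If $W$ is $N$-fold, $\mJ y\cdot n\not\equiv0$, and $Q$ is positive on the nonzero $N$-fold elements of $\mZ$, the same holds for $N$-fold states.
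\end{proposition}

\begin{proof}
Both sides of \eqref{coer} are invariant under the rotations $R_\theta$, and we first fix the angle. Let $\mD(s|W)=\dist(s,W)=D$ be small, and put
\[
\Xi(s):=\int(\one_\Om-\one_{\Om_*})\,\mJ x\cdot\xi .
\]
By \eqref{L1}, for small $\theta$,
\[
\Xi(R_\theta s)=\theta\int_\Sigma(\mJ y\cdot n)^2+O(\theta^2)+O(D).
\]
Hence $\Xi(R_\theta s)=0$ for some $|\theta|\le CD$. By Lemma \ref{lem:change}, $\mD(R_\theta s|W)\le CD$.

If the proposition is false, we therefore find states $s_k$ with volume $|\Om_*|$, with $\Xi(s_k)=0$ and $0<D_k=\mD(s_k|W)\to0$, such that
\[
F(s_k)-F(W)+k\Big(|b^\inn(s_k)|^2+\big(L^\inn(s_k)-L(W)\big)^2\Big)\le\frac{D_k^2}k .
\]
By \eqref{upper}, $b^\inn(s_k)$ and $L^\inn(s_k)-L(W)$ are $o(D_k)$. Apply Proposition \ref{prop:exp} with $W_k=W$. From \eqref{e4}, \eqref{e6} and \eqref{far} we see that $(h,\psi)\in\mZ$. From \eqref{e2} we get
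\[
Q(h,\psi)+\s\alpha_1+\alpha_2\le0 .
\]
Strict stability gives $h=0$, $\nabla\psi=0$ and $\alpha_1=\alpha_2=0$, which contradicts \eqref{e1}.

In the $N$-fold case we choose an $N$-fold extension $\bar\ph$. Then $(h,\psi)$ is $N$-fold by \eqref{e4} and \eqref{e5}, and the same argument applies.
\end{proof}

\section{Stability of the motion}\label{sec:dynamics}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Put
\[
D(t):=\dist(s_t,W),\qquad\mathsf l(t):=L(s_0)-L^\inn(s_t).
\]
The function $D$ is continuous. Since $\Om_0\subset B_{r_0}$, we have $L^\inn(s_0)=L(s_0)$. Conservation of energy and volume gives $F(s_t)=F(s_0)+\om\,\mathsf l(t)$. By \eqref{upper} at time $0$ and \eqref{coer} at time $t$,
\begin{equation}\label{basic}
D(t)^2\le C\big(\delta^2+|\mathsf l(t)|+|b^\inn(s_t)|^2\big)
\end{equation}
whenever $D(t)\le\min\{\delta_1,\delta_2\}$ and $|\mathsf l(t)|\le1$.

\smallskip

$(i)$ Let $R=c\delta^{-1/2}$, and suppose that $\Om_t\subset B_R$. Since $L$ is conserved and $b(s_t)=0$, estimate \eqref{far} gives
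\[
|\mathsf l(t)|=|L^\out(s_t)|\le CRD(t)^{5/2},\qquad|b^\inn(s_t)|\le CRD(t)^3 .
\]
These terms can be absorbed in \eqref{basic} if $RD(t)^{1/2}$ is small. So there exist $\eta>0$ and $C_0\ge1$, independent of $c$, such that $D(t)\le C_0\delta$ whenever $D(t)\le\eta$ and $RD(t)^{1/2}\le\eta$. Choose $c$ with $c(2C_0)^{1/2}\le\eta$, and then $\delta_0$ small. By continuity, $D$ cannot reach the value $2C_0\delta$ on an interval $[0,t]$ on which the drop stays in $B_R$.

\smallskip

$(ii)$ Put $\Lambda:=|\log\delta|$ and $R:=\delta^{-1/8}$. We work on an interval $[0,t_1]$, with $t_1\le\Lambda^2$, on which $D\le\delta^{1/2}$.

We first bound the loss of angular momentum. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,r_0]$ and to $0$ on $[R,\infty)$, with $r|\chi'(r)|\le C/\Lambda$. The field $X:=\chi(|x|)\mJ x$ is divergence free. Hence \eqref{euler} and the first variation formula for the area give
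\[
\frac d{dt}\int_{\Om_t}u\cdot X=\int_{\Om_t}u\cdot(u\cdot\nabla)X+\s\int_{\pa\Om_t}\nu\cdot(\nu\cdot\nabla)X\,d\mH^2 .
\]
Since $\mJ$ is antisymmetric, for every vector $z$ we have
\[
z\cdot(z\cdot\nabla)X=\chi'(|x|)\,\frac{z\cdot x}{|x|}\,(z\cdot\mJ x).
\]
This vanishes in $B_{r_0}$, and it is at most $C|z|^2/\Lambda$ in absolute value elsewhere. By \eqref{far}, the derivative of $\int_{\Om_t}u\cdot X$ is therefore $O(D^2/\Lambda)$. At time $0$ this integral equals $L(s_0)$. At time $t$ it differs from $L^\inn(s_t)$ by at most $CRD^{5/2}\le C\delta^{1/8}D^2$. Thus
\begin{equation}\label{loss}
|\mathsf l(t)|\le C\delta^{1/8}D(t)^2+\frac C\Lambda\int_0^tD^2 ,
\end{equation}
and in particular $|\mathsf l(t)|\le1$.

Next we bound the drift of the inner part. Let $\chi_1$ be a smooth function, equal to $1$ on $B_{r_0-1}$ and supported in $B_{r_0}$. Put $b_1(t):=\int_{\Om_t}\chi_1x$. By \eqref{far}, $b_1=b^\inn+O(D^3)$. The total momentum is zero, so
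\[
|b_1'(t)|=\Big|\int_{\Om_t}(u\cdot\nabla)(\chi_1x-x)\Big|\le C\int_{\Om_t\setminus B_{r_0-1}}|u|\le CD(t)^{5/2}.
\]
Since $b^\inn(s_0)=0$ and $t\,\delta^{3/2}\le\Lambda^{-1}$, the Cauchy--Schwarz inequality in time gives
\begin{equation}\label{drift}
|b^\inn(s_t)|^2\le C\Big(D(t)^6+\delta^6+t\int_0^tD^5\Big)\le C\Big(D(t)^6+\delta^6+\frac1\Lambda\int_0^tD^2\Big).
\end{equation}

Insert \eqref{loss} and \eqref{drift} in \eqref{basic}. For small $\delta$ we obtain
\[
D(t)^2\le C\delta^2+\frac C\Lambda\int_0^tD^2 ,
\]
and Gronwall's lemma gives $D(t)\le C\delta e^{Ct/\Lambda}$ on $[0,t_1]$. If $t\le c\Lambda^2$ with $c$ small, the right-hand side is at most $C\delta^{3/4}<\delta^{1/2}$. By continuity, the estimate holds for all $t<T$ with $t\le c\Lambda^2$.
\end{proof}

Strict stability entered this proof only through Proposition \ref{prop:coer}. The $N$-fold version of that proposition therefore gives the same conclusions for $N$-fold solutions, and this completes the proof of Theorem \ref{thm:class}$(iii)$.

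\end{document}
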